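\documentclass[12pt]{amsart}
\usepackage{amssymb,mathptmx,tikz}

\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Bor}{\mathbf B}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\NE}{NE}
\let\phi=\varphi

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Cohen-Macaulay ideals of Schubert varieties]{Cohen-Macaulay ideals of Schubert varieties and ladder determinantal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
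We determine the locus at which a reflexive sheaf of rank $1$ on a Schubert variety of type $A$ fails to be Cohen-Macaulay. In every characteristic it is a union of components of the singular locus, and these are singled out by explicit inequalities. This extends the classification of maximal Cohen-Macaulay modules of rank $1$, due to Bruns, R\"omer and Wiebe, from generic determinantal rings to all Schubert determinantal rings and all ladder determinantal rings.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field and $R_{r+1}$ the coordinate ring of the variety of $m\times n$ matrices of rank at most $r$, where $1\le r<\min\{m,n\}$. Its divisor classes are represented by the powers of two prime ideals $\pp$ and $\qq$. Bruns, R\"omer and Wiebe \cite{BRW} proved that $\pp^t$ is Cohen-Macaulay exactly for $t\le m-r$, and $\qq^t$ exactly for $t\le n-r$. These bounds have a geometric meaning. Along the matrices of rank $r-1$ the transversal singularity is the cone of $(m-r+1)\times(n-r+1)$ matrices of rank at most $1$, and the bounds are those found for this cone by Bruns and Guerrieri \cite{BrGu}. So the matrices of smaller rank impose no further condition.

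We show that the same is true for every Schubert variety $X_w$ in the flag variety of $\GL_N$: \emph{a reflexive sheaf of rank $1$ is Cohen-Macaulay at a point if and only if it is Cohen-Macaulay at the generic points of the components of the singular locus through that point} (Theorem \ref{main}). Each component contributes at most two linear inequalities, and they can be read off the graph of $w$.

As a consequence we classify the maximal Cohen-Macaulay modules of rank $1$ over the coordinate rings of all Kazhdan-Lusztig varieties of type $A$ (Corollary \ref{rings}). Up to adjunction of indeterminates this class contains the rings $R_{r+1}$ and $R(X;\delta)$ of \cite{BRW,BV}, the coordinate rings of matrix Schubert varieties \cite[Section 3]{WY} and of varieties of complexes \cite{LM}, and the two-sided mixed ladder determinantal rings (a result of Escobar, Fink, Rajchgot and Woo; see \cite{Ro}).

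The analogous statement with ``invertible'' in place of ``Cohen-Macaulay'' was recently proved by Dou \cite{Do}, who thereby settled the conjecture of Woo and Yong \cite{WY} on the non-Gorenstein locus. It follows from our results in a few lines (Corollary \ref{cartier}). The second assertion of the theorem in \cite{BRW}, that $\pp^{m-r}$ and $\qq^{n-r}$ are Ulrich ideals, already has a counterpart: Sam \cite{Sa} constructed a Cohen-Macaulay module of rank $1$ with linear resolution on every matrix Schubert variety. We do not classify the Ulrich ideals here.

Whereas \cite{BRW} uses a toric deformation, we cut $X_w$ by one Pl\"ucker coordinate and filter the quotient by sheaves on smaller Schubert varieties, in the spirit of the induction of Hochster and Eagon \cite{HE}. Section \ref{secadm} shows that this can be done without violating the inequalities. A local cohomology argument of the kind used for Grothendieck's local Lefschetz theorems \cite{SGA} then completes the proof.

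\section{Schubert divisors and tight cycles}

Let $\Bor\subset\GL_N$ be the group of upper triangular matrices. For $w\in S_N$ the Schubert variety $X_w$ is the closure of the cell $\Bor w\Bor/\Bor\cong\Aff^{\ell(w)}$, and $\eta_w$ denotes its generic point. Put
$$
\rho_w(i,j)=\#\{k\le i: w(k)\le j\}.
$$
One has $X_v\subset X_w$, written $v\le w$, if and only if $\rho_v\ge\rho_w$. In this case $\Omega(v,w)$ denotes the union of the unit squares $[i,i+1]\times[j,j+1]$ with $\rho_v(i,j)>\rho_w(i,j)$.

The standard affine neighborhood of $v\Bor$ in $X_w$ meets exactly the cells of the permutations between $v$ and $w$. It is isomorphic to $\NN_{v,w}\times\Aff^{\ell(v)}$, where $\NN_{v,w}$ is the \emph{Kazhdan-Lusztig variety} \cite[Lemma A.4]{KL}. The torus action gives $K[\NN_{v,w}]$ a positive grading.

We call the points $(i,w(i))$ of the plane the \emph{dots} of $w$. We write $p\searrow q$ if $q$ is to the right of and below $p$, and $p\nearrow q$ if $q$ is to the right of and above $p$. The closed rectangle with opposite corners $p,q$ is $[p,q]$, and $\SW(p)$, $\NE(p)$ are the open quadrants southwest and northeast of $p$.

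An \emph{edge} $e=pq$ of $w$ is a pair of dots $p\searrow q$ such that $[e]=[p,q]$ contains no other dot. Replacing $p,q$ by the other two corners of $[e]$ gives a permutation $w_e$, and $\rho_{w_e}-\rho_w$ is the indicator function of the squares in $[e]$. The varieties $D_e=X_{w_e}$ are the Schubert divisors of $X_w$. We use the following standard facts; see \cite[Chapters 2 and 3]{BK}, \cite{Br} and \cite{Ra}.

\begin{itemize}
\item[(F1)] $X_w$ is normal and Cohen-Macaulay, and scheme-theoretic intersections of Schubert varieties are reduced.
\item[(F2)] The $D_e$ generate $\Cl(X_w)$. For every integer valued function $\mu$ on the dots, the divisor $\partial\mu=\sum_{pq}(\mu(p)-\mu(q))D_{pq}$ is Cartier.
\item[(F3)] The divisor $-\sum_eD_e$ differs from a canonical divisor by a Cartier divisor.
\item[(F4)] A Schubert subvariety of codimension $2$ in $X_w$ lies on exactly two Schubert divisors.
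\end{itemize}

From now on a \emph{divisor} is a sum $D=\sum c_eD_e$ with $c_e\in\ZZ$. By (F2) every reflexive sheaf of rank $1$ is isomorphic to some $\OO(D)$. The loci where $\OO(D)$ is not Cohen-Macaulay, or not invertible, are closed and $\Bor$-stable, hence unions of Schubert varieties. They are compatible with field extensions, so that we may take $K$ algebraically closed when we determine them.

A \emph{configuration} $T$ consists of a \emph{left chain} and a \emph{right chain} of dots,
$$
A\searrow l_1\searrow\dots\searrow l_\alpha\searrow C,\qquad
B\searrow r_1\searrow\dots\searrow r_\beta\searrow E,
$$
of one of the following two types.
\begin{itemize}
\item[(I)] $A=B$, $C=E$, $\alpha,\beta\ge1$, and $l_i\nearrow r_j$ for all $i,j$.
\item[(II)] $\alpha,\beta\ge0$, the order of the dots from left to right is
$$A,l_1,\dots,l_\alpha,B,C,r_1,\dots,r_\beta,E,$$
and their order from top to bottom is
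$$B,r_1,\dots,r_\beta,A,E,l_1,\dots,l_\alpha,C.$$
\end{itemize}
We view $T$ as a cycle, formed by the two chains and, in type II, the pairs $AE$ and $BC$. Its number of vertices is $|T|$, and its \emph{polygon} is
$$
\Pi(T)=\bigl([A,C]\cup[B,E]\bigr)\setminus\Bigl(\bigcup_i\SW(l_i)\cup\bigcup_j\NE(r_j)\Bigr).
$$
We say that $T$ is a \emph{tight cycle} if $\Pi(T)$ contains no dot besides the vertices of $T$.

\begin{center}
\begin{tikzpicture}[scale=0.58]
\draw[fill=gray!20] (1,6)--(4,6)--(4,5)--(5,5)--(5,4)--(6,4)--(6,1)--(3,1)--(3,2)--(2,2)--(2,3)--(1,3)--cycle;
\draw[thick] (1,6)--(2,3)--(3,2)--(6,1)--(5,4)--(4,5)--cycle;
\foreach \x/\y in {1/6,2/3,3/2,4/5,5/4,6/1} \fill (\x,\y) circle (4pt);
\node[above] at (1,6) {$A=B$}; \node[below] at (6,1) {$C=E$};
\node[below left] at (2,3) {$l_1$}; \node[below left] at (3,2) {$l_2$};
\node[above right] at (4,5) {$r_1$}; \node[above right] at (5,4) {$r_2$};
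\begin{scope}[xshift=9cm]
\draw[fill=gray!20] (1,4)--(3,4)--(3,6)--(5,6)--(5,5)--(6,5)--(6,3)--(4,3)--(4,1)--(2,1)--(2,2)--(1,2)--cycle;
\draw[thick] (1,4)--(2,2)--(4,1)--(3,6)--(5,5)--(6,3)--cycle;
\foreach \x/\y in {1/4,2/2,3/6,4/1,5/5,6/3} \fill (\x,\y) circle (4pt);
\node[left] at (1,4) {$A$}; \node[above] at (3,6) {$B$};
\node[below] at (4,1) {$C$}; \node[right] at (6,3) {$E$};
\node[below left] at (2,2) {$l_1$}; \node[above right] at (5,5) {$r_1$};
\end{scope}
\end{tikzpicture}
\end{center}

Three properties are immediate from the definition.
\begin{itemize}
\item[(P1)] $\Pi(T)$ meets every vertical line in an interval. Its upper horizontal sides run to the right from $A$, $B$ and the $r_j$. Its lower horizontal sides run to the left from $C$, $E$ and the $l_i$.
\item[(P2)] If $p\searrow q$ are vertices of $T$, then one can descend from $p$ to $q$ along $T$.
\item[(P3)] If $T$ is tight, its consecutive vertices form edges of $w$, and these are the only edges $e$ with $[e]\subset\Pi(T)$.
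\end{itemize}

Replacing the vertices of a tight cycle by the other corners of its polygon gives a permutation $w_T$, and $\rho_{w_T}-\rho_w$ is the indicator function of the squares in $\Pi(T)$. Thus, for $v\le w$,
$$
v\le w_T\quad\iff\quad\Pi(T)\subset\Omega(v,w).
$$

\begin{Theorem}\label{sing}
For each tight cycle $T$ the variety $X_{w_T}$ is a component of the singular locus of $X_w$, of codimension $|T|-1\ge3$. The variety $\NN_{w_T,w}$ is the cone of matrices of rank at most $1$, of size $(\alpha+1)\times(\beta+1)$ in type \textup{I} and $(\alpha+\beta+2)\times2$ in type \textup{II}. All other components of the singular locus have codimension at least $5$.
\end{Theorem}

This is contained in the main theorem of Cortez \cite{Co}, which holds in every characteristic. The components were found independently in \cite{BW,KLR,Ma1}, and the transversal singularities also by Manivel \cite{Ma2}.

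\section{Admissible divisors}\label{secadm}

Let $D=\sum c_eD_e$. Orient a tight cycle $T$ so that it descends along its left chain, and let $\langle D,T\rangle$ be the sum of the $c_e$ over the descending steps minus the sum over the ascending steps. Fix $v\le w$. A tight cycle $T$ is \emph{relevant} if $v\le w_T$. We call $D$ \emph{$v$-admissible} if every relevant cycle satisfies
\begin{equation}\label{ineq}
\begin{aligned}
-\alpha&\le\langle D,T\rangle\le\beta&&\text{in type I},\\
-(\alpha+\beta+1)&\le\langle D,T\rangle\le1&&\text{in type II}.
\end{aligned}
\end{equation}
Adding a divisor $\partial\mu$ does not affect this property. Cycle inequalities of the same shape describe the conic ideals of Hibi rings; see Higashitani and Nakajima \cite{HN}.

We rewrite \eqref{ineq} in a uniform way. Give a step down an edge $e$ the weight $-c_e$, and a step up the weight $c_e+1$. The weight $\wt(W)$ of a walk $W$ along edges is the sum of the weights of its steps. Then \eqref{ineq} says that $\wt(T)\ge1$ for both orientations of $T$.

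Call a closed walk \emph{good} if both of its orientations have weight at least $1$ for every $v$-admissible divisor. Going along an edge and back has weight $1$. Therefore:
\begin{equation}\label{chord}
\text{a cycle that is split by a chord into two good cycles is good.}
\end{equation}

Let $a=(1,w(1))$ be the leftmost dot, and let $b_1\nearrow\dots\nearrow b_k$ be the dots joined to $a$ by an edge. A tight cycle through $a$ has $A=a$ and contains two edges $ab_i$, $ab_j$ with $i<j$. Here $b_i$ is the second vertex of the left chain, while $b_j=r_1$ in type I and $b_j=E$ in type II.

\begin{Lemma}\label{two}
Let $D$ be $v$-admissible. Let $T,T'$ be oriented relevant cycles that both contain $ab_i$ and $ab_j$, $i<j$, and traverse these edges in opposite directions. Then $\wt(T)+\wt(T')\ge3$.
\end{Lemma}

\begin{proof}
Delete $a$ from $T$ and $T'$, and join the remaining paths to a closed walk $W$. Since $\wt(T)+\wt(T')=\wt(W)+2$, it suffices to show that $W$ is good.

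The set $\Sigma=\Pi(T)\cup\Pi(T')\subset\Omega(v,w)$ meets every vertical line in an interval. Indeed, both polygons contain $[a,b_j]$. To the right of $b_j$ only polygons of type I occur, and these contain the point at the height of $b_i$ on each vertical line that they meet. The dots in $\Sigma$ are $a$ and the vertices of $W$.

Call a vertex of $W$ \emph{high} if it is above $b_i$, and \emph{low} otherwise. For high $p$ let $p^+$ be the leftmost high vertex with $p\searrow p^+$. For low $q$ let $q^-$ be the rightmost low vertex with $q^-\searrow q$. (They need not exist.) An edge of $T$ between two high vertices has the form $pp^+$, and an edge between two low vertices has the form $q^-q$: otherwise $p^+$ or $q^-$ would be an extra dot in $\Pi(T)$. For type II one uses here that all high vertices to the left of $b_j$ are above $a$. The same holds for $T'$.

An edge from a high to a low vertex will be called a \emph{rung}. If $pq$ is a rung, then $p^+$ is to the right of $q$ and $q^-$ is to the left of $p$, as far as they exist. The walk $W$ has exactly two steps along rungs, and its other steps lie in the two forests formed by the pairs $pp^+$ and $q^-q$. Cancelling a step against its inverse lowers the weight by $1$. If the two rungs coincide, $W$ cancels completely and is good. Otherwise cancellation reduces us to the following assertion.

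\emph{Let $Z$ be a cycle on vertices of $W$ that consists of two distinct rungs $BC$ and $B'C'$, a path of edges $pp^+$ joining $B$ to $B'$, and a path of edges $q^-q$ joining $C$ to $C'$. If $[e]\subset\Sigma$ for all edges $e$ of $Z$, then $Z$ is good.}

We use induction on the length of $Z$. The low path either is a chain, or consists of two branches descending from a common vertex. The high path either is a chain, or consists of two branches descending to a common vertex.

\emph{Case 1: the low path is not a chain.} Choose the notation so that its branches are $A,c,\dots,C$ and $A,E,\dots,C'$, with $c$ to the left of $E$. Since $E^-=A$, the vertices $c,\dots,C$ are below $E$. They are also to the left of $E$, because the first such vertex $q$ to the right of $E$ would satisfy $E\searrow q$, against the definition of $q^-$.

The high path consists of chains $B,B^+,\dots,P$ and $B',\dots,P$, possibly trivial. Let $p$ be the last vertex of the first chain that is to the left of $E$. If $p=P$, then $p=B'$, since $(B')^+$ is to the right of $C'$. In either case $p^+$, if it exists, is to the right of $E$, and $Z$ has an edge that starts at $p$ and does not end to the left of $E$.

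The chains $A,c,\dots,C$ and $B,B^+,\dots,p,E$ form a configuration $F$ of type II. Every horizontal side of $\Pi(F)$ lies in the rectangle of an edge of $Z$. As $\Sigma$ meets vertical lines in intervals, $\Pi(F)\subset\Sigma$.

Suppose that $\Pi(F)$ contains a dot $z$ that is not a vertex of $F$. Then $z$ is a vertex of $W$. If $z$ is high, the last vertex $y$ of the right chain to the left of $z$ satisfies $y\searrow z$, against the position of $y^+$. If $z$ is low, then $z\notin[B,E]$ because $E^-=A$. So the first vertex $q$ of the left chain to the right of $z$ satisfies $z\searrow q$, against the definition of $q^-$. Hence $F$ is tight and relevant, and $pE$ is a rung with $[p,E]\subset\Sigma$.

If $pE=B'C'$, then $Z=F$. Otherwise the chord $pE$ splits $Z$ into $F$ and a shorter cycle with rungs $pE$ and $B'C'$. We conclude by induction and \eqref{chord}.

\emph{Case 2: the high path is not a chain.} Rotation of the plane by $180^\circ$ preserves configurations and their polygons, and exchanges high and low. So the argument of Case 1 applies.

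\emph{Case 3: both paths are chains.} The rectangles of the rungs contain no further vertices. Hence $B\ne B'$, $C\ne C'$, and we may assume that $B\searrow B'$ and $C\searrow C'$. Then $B^+$ is to the right of $C$ and to the left of $C'$. Let $q$ be the first vertex of the low chain to the right of $B^+$, and $p$ the last vertex of the high chain to the left of $q$. As before, $p^+$ is to the right of $q$ if it exists, and $Z$ has an edge that starts at $p$ and does not end to the left of $q$.

The chains $B,C,\dots,q$ and $B,B^+,\dots,p,q$ form a configuration $F$ of type I. Its horizontal sides lie in rectangles of edges of $Z$, so $\Pi(F)\subset\Sigma$. An extra dot of $\Pi(F)$ to the left of $C$ would lie in $[B,C]$, and one to the right of $C$ is excluded by the definitions of $y^+$ and $y^-$, as in Case 1. Thus $F$ is tight and relevant. Either $Z=F$, or the chord $pq$ splits off $F$ and induction applies.
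\end{proof}

\begin{Proposition}\label{order}
Let $D$ be $v$-admissible. The edges at $a$ can be listed as $e_1,\dots,e_k$ in such a way that $D-D_{e_1}-\dots-D_{e_s}$ is $v$-admissible for $s=0,\dots,k$.
\end{Proposition}

\begin{proof}
Write $i\prec j$ if some oriented relevant cycle of weight $1$ leaves $a$ through $b_i$ and returns through $b_j$. For any cycle that leaves and returns in this way, subtracting $D_{ab_i}$ raises the weight by $1$, subtracting $D_{ab_j}$ lowers it by $1$, and the other edges at $a$ have no effect. So every linear order extending $\prec$ will do, and we must show that $\prec$ has no circuit.

By Lemma \ref{two} there is no circuit of length $2$. Consider a shortest circuit. Let $j$ be its largest index and $i<h$ the two neighbors of $j$ in it. Let $T$ and $T'$ be cycles of weight $1$ that give the relations between $i,j$ and between $h,j$, respectively. They traverse $ab_j$ in opposite directions.

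We have $b_i\nearrow b_h\nearrow b_j$ and $b_h\notin\Pi(T)$. Hence $T$ is of type II and $b_h$ is to the right of its vertex $C$. Let $p$ be the last vertex of the right chain of $T$ to the left of $b_h$. Consider the configurations of type II with the chains
$$
T_1:\ (a,b_i,\dots,C),\ (B,\dots,p,b_h);\qquad
T_2:\ (a,b_h),\ (p,\dots,b_j).
$$
Their polygons lie in $\Pi(T)\cup[a,b_h]\subset\Omega(v,w)$. The vertices of $T$ missing from $T_1$ are to the right of $b_h$, and those missing from $T_2$ are below $b_h$ or above $p$. So $T_1$ and $T_2$ are tight and relevant.

Orient them like $T$. They share the edges $ab_h$ and $pb_h$, whence $\wt(T_1)+\wt(T_2)=\wt(T)+2=3$. Lemma \ref{two}, applied to $T_2$ and $T'$, gives $\wt(T_2)\ge2$. Thus $\wt(T_1)=1$, and $j$ can be omitted from the circuit. This is a contradiction.
\end{proof}

Next we restrict to a Schubert divisor. Fix an edge $e=ab$ at the leftmost dot and put $u=w_e$. In $u$ the dots $a,b$ are replaced by the southwest corner $a'$ and the northeast corner $b'$ of $[a,b]$. Since $a$ is leftmost,
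\begin{equation}\label{strip}
\text{every dot whose height is strictly between those of $b$ and $a$ is right of $b$.}
\end{equation}
To an edge $g$ of $u$ we assign a pair $\phi(g)$ of dots of $w$. If $g$ involves neither $a'$ nor $b'$, then $\phi(g)=g$. Moreover $\phi(pb')=pb$, and
$$
\phi(a'q)=\begin{cases}aq,&q\text{ left of }b,\\ bq,&q\text{ right of }b,\end{cases}
\qquad
\phi(b'q)=\begin{cases}aq,&q\text{ above }b,\\ bq,&q\text{ below }b.\end{cases}
$$
In each case $[\phi(g)]\subset[e]\cup[g]$, and $\phi(g)$ is an edge of $w$ different from $e$. (If $\phi(g)=g$, note that $b\in[g]$ would imply $b'\in[g]$ by \eqref{strip}.) For $D=\sum c_fD_f$ with $c_e=0$ we define the divisor
$$
D'=\sum_gc_{\phi(g)}X_{u_g}\qquad\text{on }X_u.
$$

\begin{Lemma}\label{hull}
If $c_e=0$, restriction of rational functions to $X_u$ identifies $\OO(D)/\OO(D-D_e)$ with a subsheaf of $\OO_{X_u}(D')$ whose reflexive hull is $\OO_{X_u}(D')$.
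\end{Lemma}

\begin{proof}
The kernel of the restriction is $\OO(D-D_e)$. By Theorem \ref{sing}, $X_w$ is smooth at all points of codimension $1$ of $X_u$. At these points the image is the sheaf of the divisor $\sum_{f\ne e}c_f(D_f\cap X_u)$. By (F1) the intersections are reduced, and by (F4) each $X_{u_g}$ lies on exactly one $D_f$ with $f\ne e$. The inclusion $[\phi(g)]\subset[e]\cup[g]$ shows that $f=\phi(g)$.
\end{proof}

\begin{Proposition}\label{restrict}
Suppose that $v\le u$ and $c_e=0$. If $D$ and $D-D_e$ are $v$-admissible, then $D'$ is $v$-admissible on $X_u$.
\end{Proposition}

\begin{proof}
Let $T$ be a tight cycle of $u$ whose polygon $\Pi$ lies in $\Omega(v,u)$. The weight of $T$ for $D'$ is the total weight for $D$ of the steps obtained by applying $\phi$. After insertion of $e$ where necessary, these steps form a closed walk $Z$ along edges of $w$. A step along $e$, in either direction, has weight $0$ for one of $D$ and $D-D_e$. Hence:
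\begin{equation}\label{free}
\text{if a good cycle uses $e$ at most once, its other steps have weight at least $1$.}
\end{equation}
In Cases 1--3 below, $Z$ is a cycle that uses $e$ at most once, so it is enough to show that $Z$ is good.

All polygons that we construct lie in $\Pi\cup[a,b]\subset\Omega(v,w)$. The only dots of $w$ in this set are $a$, $b$ and vertices of $T$. So only these need to be inspected for tightness, and relevance is automatic. Two tight cycles of type I will occur repeatedly.
\begin{itemize}
\item[(L)] Let $a'=A$, and let $l$ be the first vertex of the left chain to the right of $b$. Assume that $l$ is not the successor of $a'$, and that $l\ne C$ if $T$ is of type I. The chains $a,l_1,\dots,l$ and $a,b,l$ have the polygon $[a,b]\cup([a',l]\cap\Pi)$.
\item[(R)] Let $b'$ be on the right chain, with successor $q$, and let $r$ be the first vertex of this chain below $b$. Assume that $r\ne q$, and that $(b',r)\ne(B,E)$ if $T$ is of type I. The chains $a,b,r$ and $a,q,\dots,r$ have the polygon $[a,b]\cup([b',r]\cap\Pi)$.
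\end{itemize}
Both are tight by (P2). We also note:
\begin{equation}\label{top}
\text{if $b\in\Pi$ and $b'$ is not on $T$, the upper side of $\Pi$ over $b$ starts at $a'$.}
\end{equation}
Otherwise, by (P1) and \eqref{strip}, this side would be higher than $a$, and $b'$ would lie in $\Pi$. Finally, let $q_1\nearrow q_2$ be the two neighbors of $A$ on $T$.

\emph{Case 1: neither $a'$ nor $b'$ is on $T$.} Then $a\notin\Pi$, and $b\notin\Pi$ by \eqref{top}. So $Z=T$ is tight for $w$.

\emph{Case 2: only $a'$ is on $T$.} Then $a'=A$. If $T$ is of type II and $q_2=E$ is to the right of $b$, then so is $B$, by \eqref{top}.

(a) $q_2$ is to the left of $b$. Then $Z$ arises from $T$ by moving $a'$ up to $a$. No vertex has its height in between; in type II this follows from \eqref{strip}. The polygon grows by a part of $[a,b]$ and does not contain $b$. So $Z$ is tight.

(b) $q_1$ is to the right of $b$. Then all vertices except $a'$ are to the right of $b$, and $Z$ arises by moving $a'$ to $b$. The polygon shrinks, and $Z$ is tight.

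(c) $q_1$ is to the left and $q_2$ to the right of $b$. Then $Z$ has $q_1,a,b,q_2$ in place of $q_1,a',q_2$. Let $l$ be the first vertex of the left chain to the right of $b$. If $T$ is of type I and $l=C$, then $Z$ is tight of type I, with right chain $a,b,r_1,\dots,E$ and polygon $\Pi\cup[a,b]$. Otherwise the chord $bl$ splits $Z$ into (L) and the configuration obtained from $T$ by substituting $b$ for the part of the left chain that precedes $l$. Its polygon is the part of $\Pi$ weakly to the right of $b$, so it is tight. Now use \eqref{chord}.

\emph{Case 3: only $b'$ is on $T$.} The following list is exhaustive.

(a) Every neighbor $q$ of $b'$ on $T$ with $b'\searrow q$ is below $b$. Then $Z$ arises by moving $b'$ down to $b$. By \eqref{strip} and (P2) no vertex has its height in between. The horizontal side at $b'$ moves down, so the polygon either shrinks or grows by a part of $[a,b]$ not containing $a$. Thus $Z$ is tight.

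(b) $b'=A$, and $q_1,q_2$ are above $b$. Then $Z$ arises by moving $b'$ to the left, to $a$. The polygon grows by the part of $[a,b]$ weakly above $q_1$, and it does not contain $b$. So $Z$ is tight.

(c) $b'=A$, the vertex $q_1$ is below $b$, and $r_\beta$ (in type I) or $E$ (in type II) is above $b$. Then $Z$ is tight of the same type as $T$, with left chain $a,b,q_1,\dots,C$ and polygon $\Pi\cup[a,b]$.

(d) $b'$ is on the right chain, its successor $q$ in this chain is above $b$, and neither (b) nor (c) applies. The vertices $l_i$ (in type I) or $A$ (in type II) are below $b$. For $b'\ne A$ this follows from \eqref{strip}, and for $b'=A$ from the exclusion of (b). Let $r$ be the first vertex of the right chain below $b$. Since (c) is excluded, the assumptions of (R) hold. The chord $br$ splits $Z$ into (R) and the configuration obtained from $T$ by substituting $b$ for the vertices of the right chain from $b'$ up to, but excluding, $r$. Its polygon is contained in $\Pi$ and avoids $\NE(b)$, where the other omitted vertices lie. So it is tight, and \eqref{chord} applies.

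(e) $b'$ is some $l_i$, with predecessor $p$ and successor $q$, and $q$ is above $b$. Then $Z$ has $p,b,a,q$ in place of $p,b',q$. If $T$ is of type I and $\alpha=1$, then $Z$ is tight of type II, with left chain $a,b$, the right chain of $T$, and polygon $\Pi\cup[a,b]$. Otherwise the chord $pq$ splits $Z$ into two configurations. The first is of type II, with chains $a,b$ and $p,q$ and polygon $[a,b]\cup[p,q]$. The second is $T$ with $b'$ omitted, and its polygon is $\Pi\cup[p,q]$. Since $[p,q]\setminus\Pi\subset[a,b]$ and $b\nearrow q$, both are tight, and \eqref{chord} applies.

\emph{Case 4: both $a'$ and $b'$ are on $T$.} Since $A=a'\nearrow b'$, the cycle $T$ is of type II, and $b'$ is one of $B,r_1,\dots,r_\beta$. The vertices $a',b'$ cut $T$ into two paths, and we show that each has weight at least $1$.

The image of the path $b',\dots,E,a'$ is $b,E,b$ if $E$ is the successor of $b'$. Otherwise it is the cycle (R) with $e$ removed. In both cases the weight is at least $1$, in the second by \eqref{free}.

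Consider the path $a',l_1,\dots,C,B,\dots,b'$. If $b'=B$, its image is $b,C,b$ for $\alpha=0$, and the cycle (L) with $e$ removed for $\alpha>0$. If $b'=r_j$, its image together with $e$ is the configuration of type II with chains $a,l_1,\dots,C$ and $B,r_1,\dots,r_{j-1},b$. Its polygon lies in $\Pi\cup[a,b]$, and the remaining vertices of $T$ are to the right of $b$, so it is tight. Again \eqref{free} applies.
\end{proof}

\section{Cohen-Macaulay ideals}

We first check that the inequalities \eqref{ineq} are the right ones at the generic singular points.

\begin{Proposition}\label{generic}
Let $T$ be a tight cycle. Then $\OO(D)$ is Cohen-Macaulay at the generic point of $X_{w_T}$ if and only if $T$ satisfies \eqref{ineq}.
\end{Proposition}

\begin{proof}
Let $S$ be the local ring of $X_w$ at this point. By Theorem \ref{sing} it is the localization at the irrelevant ideal of a ring $R_2$ over an extension field of $K$, for a matrix of size $m\times n$ with $m+n=|T|$. Thus $\Cl(S)\cong\ZZ$, and by \cite{BrGu} (the case $r=1$ of \cite{BRW}) the Cohen-Macaulay classes are $|T|-1$ consecutive integers.

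By (P3) the Schubert divisors through the point are given by the edges of $T$. By (F2), $\Cl(S)$ is therefore a quotient of the free abelian group on these edges modulo the divisors $\partial\mu$. The map $\langle\,\cdot\,,T\rangle$ identifies the latter group with $\ZZ$, so it induces an isomorphism $\Cl(S)\cong\ZZ$.

Suppose that $T$ has $s$ descending and $t$ ascending steps. By (F3) the canonical class is $t-s$. Duality with respect to the canonical module shows that the set of Cohen-Macaulay classes is stable under $z\mapsto t-s-z$. Since it consists of $s+t-1$ consecutive integers, it is $\{1-s,\dots,t-1\}$. This is \eqref{ineq}.
\end{proof}

\begin{Lemma}\label{local}
Let $(S,\mm)$ be a normal Cohen-Macaulay local domain of dimension $d\ge4$, essentially of finite type over $K$, and let $0\ne x\in\mm$. Let $M$ be a reflexive module that is Cohen-Macaulay on the punctured spectrum. If $H^j_\mm(M/xM)=0$ for $2\le j\le d-2$, then $M$ is Cohen-Macaulay.
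\end{Lemma}

\begin{proof}
By local duality $H^j_\mm(M)$ has finite length for $j<d$, so $x$ acts nilpotently on it. It vanishes for $j\le1$ since $M$ is reflexive. By the long exact sequence, multiplication by $x$ is surjective on $H^j_\mm(M)$ for $2\le j\le d-2$. As $d-2\ge2$, it is injective on $H^{d-1}_\mm(M)$. Hence all these modules vanish.
\end{proof}

\begin{Theorem}\label{main}
Let $v\le w$ in $S_N$, and let $D$ be a divisor on $X_w$. The following are equivalent:
\begin{itemize}
\item[(a)] $\OO(D)$ is Cohen-Macaulay at $\eta_v$, equivalently at every point of the cell of $v$;
\item[(b)] $\OO(D)$ is Cohen-Macaulay at the generic point of every component of the singular locus of $X_w$ that contains $X_v$;
\item[(c)] $D$ is $v$-admissible.
\end{itemize}
In other words, the non-Cohen-Macaulay locus of $\OO(D)$ is the union of the varieties $X_{w_T}$ for the tight cycles $T$ that violate \eqref{ineq}.
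\end{Theorem}

\begin{proof}
Localization gives (a)$\Rightarrow$(b), and Proposition \ref{generic} gives (b)$\Rightarrow$(c). We prove (c)$\Rightarrow$(a), for all $v$, $w$ and $D$, by induction on $N$ and, for fixed $N$, on $d=\ell(w)-\ell(v)$. Let $(S,\mm)$ be the local ring of $X_w$ at $\eta_v$; it has dimension $d$. If $d\le3$, Theorem \ref{sing} shows that $S$ is regular or $v=w_T$ for a tight cycle $T$, and Proposition \ref{generic} applies. Let $d\ge4$.

Put $h=w(1)$, and let $K^i$ be the span of the first $i$ basis vectors of $K^N$. The flags in $X_w$ whose line is not contained in $K^{h-1}$ form an open set $U$. It is the union of the cells of the permutations $y\le w$ with $y(1)=h$. Its complement is the zero set of a Pl\"ucker coordinate, and hence the union of the divisors $D_{ab_i}$.

Suppose first that $v(1)=h$. For $y(1)=h$ let $\bar y\in S_{N-1}$ be obtained by deleting the dot $a$. The subgroup of $\Bor$ that adds vectors of $K^{h-1}$ to the $h$-th basis vector acts simply transitively on the lines in $K^h$ outside $K^{h-1}$. This gives an isomorphism $U\cong\Aff^{h-1}\times X_{\bar w}$ under which $X_y\cap U$ corresponds to $\Aff^{h-1}\times X_{\bar y}$. The restriction of $D$ to $U$ comes from the divisor $\bar D$ on $X_{\bar w}$ in which the edges at $a$ are dropped. Every tight cycle of $\bar w$ relevant for $\bar v$ is a tight cycle of $w$ relevant for $v$. So $\bar D$ is $\bar v$-admissible, and we are done by induction on $N$.

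Now let $v(1)\ne h$. The divisor $\sum_iD_{ab_i}$ contains $\eta_v$, and it is Cartier by (F2), applied to the indicator function of $a$. Let $x\in\mm$ be a local equation. Choose $e_1,\dots,e_k$ as in Proposition \ref{order}, and let $M_s$ be the stalk at $\eta_v$ of $\OO(D-D_{e_1}-\dots-D_{e_s})$. Then
$$
M_0\supset M_1\supset\dots\supset M_k=xM_0.
$$
A $v$-admissible divisor is $v'$-admissible for $v\le v'\le w$, and each point of the punctured spectrum of $S$ lies in the cell of some $v'>v$. By induction all $M_s$ are Cohen-Macaulay on the punctured spectrum.

Consider a nonzero quotient $Q=M_{s-1}/M_s$, and put $u=w_{e_s}$. Then $v\le u$. After adding a Cartier divisor $\partial\mu$ we may assume that $D_{e_s}$ has coefficient $0$ in the divisor defining $M_{s-1}$. By Lemma \ref{hull}, $Q$ is a torsionfree module of rank $1$ over the local ring $\bar S$ of $X_u$ at $\eta_v$, which is normal of dimension $d-1$. By Proposition \ref{restrict} its reflexive hull $Q^{**}$ belongs to a $v$-admissible divisor on $X_u$. Thus $Q^{**}$ is Cohen-Macaulay by induction.

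The depth lemma shows that $Q$ is maximal Cohen-Macaulay, and hence reflexive, on the punctured spectrum of $\bar S$. So $Q^{**}/Q$ has finite length, and
$$
H^j_\mm(Q)\cong H^j_\mm(Q^{**})=0,\qquad 2\le j\le d-2.
$$
The filtration gives the same vanishing for $M_0/xM_0$, and $M_0$ is Cohen-Macaulay by Lemma \ref{local}.
\end{proof}

The projection from the complete to a partial flag variety is smooth, and the preimage of a Schubert variety is a Schubert variety. So the theorem covers partial flag varieties as well.

In order to count isomorphism classes we need to know when $\OO(D)$ is invertible. The answer is due to Dou \cite{Do}. We include a short derivation from the preceding results, valid in every characteristic.

\begin{Corollary}[Dou]\label{cartier}
A divisor $D$ is Cartier at $\eta_v$ if and only if $\langle D,T\rangle=0$ for all tight cycles $T$ with $v\le w_T$.
\end{Corollary}

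\begin{proof}
Necessity follows from the description of $\Cl(S)$ in the proof of Proposition \ref{generic}. For sufficiency we use induction on $N$ and $\ell(w)-\ell(v)$. As in the last proof we may assume that $v(1)\ne w(1)$. Then there is an edge $e=ab$ with $v\le u=w_e$, and we may assume that $c_e=0$.

In either orientation a tight cycle has at least two ascending steps. Hence $tD$ and $tD-D_e$ are $v$-admissible for all $t\in\ZZ$. By Proposition \ref{restrict} all multiples of $D'$ are $v$-admissible. So $D'$ vanishes on the relevant cycles of $u$, and it is Cartier at $\eta_v$ by induction.

By Theorem \ref{main} and the depth lemma, the sheaves $\OO(\pm D)/\OO(\pm D-D_e)$ are maximal Cohen-Macaulay on $X_u$ at $\eta_v$. By Lemma \ref{hull} they coincide there with $\OO(\pm D')$. Thus there are germs $f$ of $\OO(D)$ and $g$ of $\OO(-D)$ whose product restricts to a unit on $X_u$. Then $fg$ is a unit, and $f$ generates $\OO(D)$ at $\eta_v$.
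\end{proof}

\begin{Corollary}\label{rings}
Let $R=K[\NN_{v,w}]$, and let $T_1,\dots,T_s$ be the tight cycles of $w$ with $v\le w_{T_i}$. The isomorphism classes of maximal Cohen-Macaulay $R$-modules of rank $1$ correspond bijectively to the vectors of the lattice
$$
\bigl\{(\langle D,T_1\rangle,\dots,\langle D,T_s\rangle): D\text{ a divisor on }X_w\bigr\}\subset\ZZ^s
$$
that satisfy \eqref{ineq}. In particular there are at most $\prod_i(|T_i|-1)$ of them.
\end{Corollary}

\begin{proof}
Such a module is reflexive, so its isomorphism class is an element of $\Cl(R)$. Since $\NN_{v,w}\times\Aff^{\ell(v)}$ is open in $X_w$, every element of $\Cl(R)$ comes from a divisor $D$. A closed $\Bor$-stable subset of $X_w$ meets this open set if and only if it contains $\eta_v$. Therefore the class of $D$ is Cohen-Macaulay, or invertible, if and only if $\OO(D)$ is so at $\eta_v$. Invertible modules over the positively graded normal domain $R$ are free. By Corollary \ref{cartier} the lattice in the statement is $\Cl(R)$, and Theorem \ref{main} completes the proof.
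\end{proof}

\begin{Remark}
(a) The Schubert varieties of Grassmannians, and with them the rings $R(X;\delta)$, correspond to permutations $w$ consisting of two decreasing runs, with $v$ the identity. Read the values $N,\dots,1$ and write $\mathsf L$ for a value in the first run and $\mathsf R$ for a value in the second. There are no configurations of type II, and the tight cycles correspond to the factors $\mathsf L\mathsf R^{\beta}\mathsf L^{\alpha}\mathsf R$, $\alpha,\beta\ge1$, of the resulting word. The edge $Al_1$ of such a cycle lies on no other tight cycle. Hence the lattice is all of $\ZZ^s$, and there are exactly
$$
\prod_{i=1}^s(\alpha_i+\beta_i+1)
$$
maximal Cohen-Macaulay modules of rank $1$. The ring $R_{r+1}$ has the word $\mathsf L^r\mathsf R^{n-r}\mathsf L^{m-r}\mathsf R^r$, and we recover the $m+n-2r+1$ classes of \cite{BRW}.

(b) In general the Cohen-Macaulay classes do not form a box. The permutation $34512$ has three tight cycles, all of type II with $\alpha=\beta=0$, and one of them is the sum of the other two. For $v$ the identity one obtains the seven points $(z_1,z_2)\in\ZZ^2$ with $|z_1|,|z_2|,|z_1+z_2|\le1$.
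\end{Remark}

\end{document}
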